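\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Locally Nash groups via their periods]{Two-dimensional abelian locally Nash groups via their periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

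\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Baro, de Vicente and Otero, of the simply connected abelian locally Nash groups of dimension two, including the explicit charts and all the isomorphism criteria. By differentiating the addition theorem, we first show that such a group comes from a real algebraic group. We then use Hilbert's Theorem 90 to recover it from its periods and two linear subspaces. The classification follows by putting the periods in normal form.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{locally Nash group} is a Lie group with an atlas in which the changes of charts and the group operations are locally Nash, that is, analytic and locally semialgebraic. J.J.\,Madden and C.M.\,Stanton \cite{MS} showed that the simply connected ones of dimension one are given by the charts $\id$, $\exp$, $\sin$ and $\wp$. E.\,Baro, J.\,de Vicente and M.\,Otero \cite[Thm.\,6.2]{BDO} classified the simply connected abelian ones of dimension two. The purpose of this paper is to give a simpler proof of their theorem.

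The proof in \cite{BDO} rests on the papers \cite{BDOAAT,BDOLCN}, on P.\,Painlev\'e's description of the maps with an algebraic addition theorem \cite{Pa}, and on an independence theorem of W.D.\,Brownawell and K.K.\,Kubota \cite{BK}. It studies how the functions $\zeta$ and $\sigma$ change with the lattice, classifies the complex groups, computes their automorphisms, and finally descends to $\R$. Later, Y.\,Bao, Y.\,Chen and W.\,Hu \cite{BCH} classified the connected abelian locally Nash groups of every dimension by linear data, and recovered the two-dimensional list. They pass to algebraic groups by a model-theoretic theorem of E.\,Hrushovski and A.\,Pillay \cite[Thm.\,A]{HP}. They then describe these groups using the computation of $\operatorname{Ext}(A,\Ga)$ and $\operatorname{Ext}(A,\Gm)$ for an abelian variety $A$, the Appell--Humbert theorem, GAGA for principal bundles and Galois descent.

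We use the invariant of \cite{BCH}, which for complex semiabelian varieties goes back to P.\,Deligne \cite[\S\,10.1]{De}, but we need none of the results just listed. There are three simplifications. The passage to algebraic groups is reduced to Weil's theorem on birational group laws by a derivation and a system of linear equations. The invariant is shown to be complete by comparing two sets of generators of a function field, so that no extensions have to be classified. Lastly, Legendre's relation gives a single normal form for the periods of the three non-trivial families, and all their isomorphism criteria come from one triangular matrix. Unlike \cite{BCH}, we do not determine which values of the invariant occur in higher dimension.

The paper is organised as follows. Section\,\ref{prel} states the classical facts that we use. In \S\,\ref{addition} we pass to algebraic groups (Corollary\,\ref{algebraic}), and in \S\,\ref{periods} we prove that the invariant is complete (Proposition\,\ref{rigid}). In \S\,\ref{families} we compute it for the three families. The classification is Theorem\,\ref{main} in \S\,\ref{twodim}, and \S\,\ref{consequences} restates it for real algebraic groups.

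\section{Preliminaries}\label{prel}

Let $\M$ be the field of germs at $0$ of meromorphic functions on $\C^n$. The \emph{conjugate} of $g\in\M$ is $\hat g(x):=\overline{g(\overline x)}$, and $g$ is \emph{real} if $\hat g=g$. Given fields $F,B$ between $\C$ and $\M$, we write $F_xB_y$ for the field generated by the germs $f(x)$ and $b(y)$ on $\C^n\times\C^n$, with $f\in F$ and $b\in B$. Functions of $y$ that are linearly independent over $\C$ remain so over the functions of $x$. Hence $F_xB_y$ is the fraction field of $F\otimes_\C B$.

As a Lie group, a simply connected abelian locally Nash group is $(\R^n,+)$, so homomorphisms between such groups are linear. Since translations are locally Nash, a linear map is locally Nash as soon as it is Nash near $0$. Moreover, a real analytic germ is Nash if and only if it is algebraic \cite[Prop.\,8.1.8]{BCR}. Thus, if $\phi$ and $\psi$ are charts at $0$ of two such groups, \emph{a real linear map $\alpha$ is a homomorphism of locally Nash groups if and only if the coordinates of $\psi\circ\alpha$ are algebraic over $\C(\phi)$}. A bijective homomorphism is an isomorphism. For a real meromorphic map $f$, we follow \cite{BDO} in writing $(\R^n,+,f)$ for the group whose chart at $0$ is $f(x+c)$, where $c\in\R^n$ is a point at which $f$ is a local diffeomorphism.

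\emph{All our algebraic groups are connected, commutative and defined over $\R$. Homomorphisms, isogenies and simplicity are also understood over $\R$.}

\begin{fact}[Weil {\cite{We}; see \cite[\S\,5.1, Thm.\,5]{BLR}}]\label{weil}
Let $V$ be a smooth geometrically irreducible variety over $\R$. Let $m:V\times V\dashrightarrow V$ be an associative and commutative rational map over $\R$ such that $(p,q)\mapsto(p,m(p,q))$ is birational. Then $(V,m)$ is birational over $\R$ to an algebraic group with its group law.
\end{fact}

\begin{fact}\label{structure}
\emph{(1) (Chevalley; see \cite[Chs.\,8, 14, 16]{Mi})} An algebraic group $G$ is an extension of an abelian variety $A$ by a group $L$ which is the product of a vector group and a torus. Homomorphisms send vector part into vector part and torus into torus.

\noindent\emph{(2) (Hilbert's Theorem 90 \cite[Ch.\,X, \S\,1]{Se})} A torsor under $\Ga^r\times\Gm^s$ over a field has a rational point.

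\noindent\emph{(3) (Poincar\'e; see \cite[Prop.\,12.1]{MiAV})} An abelian surface is non-simple if and only if it is isogenous to a product of two elliptic curves.

\noindent\emph{(4) (\cite[Ch.\,1, \S\,3]{GH})} Meromorphic functions on a smooth complex projective variety are rational.
\end{fact}

Let $G$ be an algebraic group, with its Lie algebra identified with $\R^n$. The map $\exp:\C^n\to G(\C)$ is onto, and we use the following notation.
\begin{itemize}
\item $K_G\subseteq\M$ is the field of rational functions on $G_\C$, composed with $\exp$.
\item $\Lambda_G:=\ker\exp$ is the discrete group of common periods of the functions in $K_G$, and $P_G:=\Q\Lambda_G$ is its rational span.
\item $U_G,T_G\subseteq\R^n$ are the Lie algebras of the vector part and of the torus, and $W_G:=(U_G\oplus T_G)\otimes\C$.
\item $\wt G$ is the locally Nash group $(\R^n,+)$ which is the universal covering, via $\exp$, of the identity component of $G(\R)$.
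\end{itemize}
By Fact\,\ref{structure}(1), the group $\Lambda_G\cap W_G$ is generated by a $\C$-basis of $T_G\otimes\C$, and the image of $\Lambda_G$ in $\C^n/W_G$ is a full lattice. The space $P_G$ is stable under conjugation, so it contains $\operatorname{Re}\lambda$ and $i\operatorname{Im}\lambda$ whenever it contains $\lambda$.

Real local parameters of $G$ at the identity give a chart of $\wt G$ which is a transcendence basis of $K_G$. As $K_G$ is stable under translations, it follows that $\wt G=(\R^n,+,f)$ for any $n$ real elements $f_1,\dots,f_n$ of $K_G$ whose Jacobian is not identically zero.

Finally, for $a\in\R^*$ let $\wp_{ai},\zeta_{ai},\sigma_{ai}$ be the Weierstrass functions of the lattice $\Omega_a:=\langle1,ai\rangle_\Z$, and put $\wt\sigma_{ai,z}(u):=\sigma_{ai}(u-z)/\sigma_{ai}(u)$. Since $\Omega_{-a}=\Omega_a$, we may assume $a>0$. Let $E_a$ be the real elliptic curve with $K_{E_a}=\C(\wp_{ai},\wp'_{ai})$.

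\begin{fact}[{\cite[Ch.\,IV]{Ch}}]\label{legendre}
Let $a>0$. The functions $\zeta_{ai}$ and $\sigma_{ai}$ are real and odd. There is an additive map $\eta:\Omega_a\to\C$ such that
\[
\zeta_{ai}(u+\omega)=\zeta_{ai}(u)+\eta(\omega),\qquad
\wt\sigma_{ai,z}(u+\omega)=e^{-z\eta(\omega)}\,\wt\sigma_{ai,z}(u)
\]
for $\omega\in\Omega_a$ and $z\in\C$. It satisfies $\eta(1)\in\R$ and Legendre's relation $ai\,\eta(1)-\eta(ai)=2\pi i$.
\end{fact}

\section{Addition theorems and algebraic groups}\label{addition}

In this section we show that every simply connected abelian locally Nash group is of the form $\wt G$.

\begin{definition}\label{groupfield}
A \emph{group field} is a field $K\subseteq\M$, finitely generated and of transcendence degree $n$ over $\C$, such that:
\begin{enumerate}
\item[(a)] $K$ is stable under conjugation and under $x\mapsto-x$;
\item[(b)] $g(x+y)\in K_xK_y$ for all $g\in K$;
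\item[(c)] no non-zero derivation $\sum c_j\partial_j$, with $c_j\in\C$, vanishes on $K$.
\end{enumerate}
\end{definition}

The next lemma is essentially \cite[Thm.\,1(1)]{BDOAAT}. The idea of using the coefficients of a minimal polynomial also appears there, and is credited to H.A.\,Schwarz. We work with derivatives instead of translates, which shortens the argument.

\begin{lemma}\label{rational}
Let $\phi$ be a chart at $0$ of a locally Nash group $(\R^n,+)$. Then there is a group field with the same algebraic closure in $\M$ as $\C(\phi)$.
\end{lemma}

\begin{proof}
We have $\phi(x+y)=\mu(\phi(x),\phi(y))$ with $\mu$ Nash. Differentiating in $y$ at $y=0$, we see that the first derivatives of $\phi$ are Nash functions of $\phi$. So is $\phi(-x)$. Hence the field $F$ generated over $\C$ by $\phi(x)$, $\phi(-x)$ and their first derivatives is a finite extension of $\C(\phi)$, and it satisfies (a). Each $\partial_j$ maps $\C(\phi)$ into $F$. By differentiating minimal equations, it maps $F$ into $F$. Therefore the field
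\[
K:=\{g\in\M\mid g(x+y)\in F_xF_y\}
\]
also satisfies (a) and is stable under the $\partial_j$.

\medskip
\noindent\emph{Claim $(1)$. $K$ is contained in $F$ and satisfies \emph{(b)}.}

\smallskip
\noindent\emph{Proof of Claim $(1)$.} Let $g\in K$, and let $B$ be any field between $\C$ and $F$ with $g(x+y)\in F_xB_y$. We can write
\begin{equation}\label{linear}
g(x+y)\sum_k a_k(x)b_k(y)=\sum_k c_k(x)b_k(y),
\end{equation}
where $a_k,c_k\in F$ are not all zero and the $b_k\in B$ are linearly independent over $\C$. By this independence, $\sum a_k(x)b_k(y)\neq0$ for every non-zero solution $(a_k,c_k)_k$ of \eqref{linear}.

Multiply \eqref{linear} by a common denominator of the $b_k(y)$ and expand in powers of $y$. The two sums become series in $F[[y]]$, and $g(x+y)$ becomes $\sum_\nu\partial^\nu g(x)\,y^\nu/\nu!\in K[[y]]$. Comparing the terms of lowest degree gives $g\in F$. Comparing all terms turns \eqref{linear} into a homogeneous linear system in the unknowns $a_k,c_k$ with coefficients in $K$. It has a non-zero solution in $\M$, so it has one in $K$. Thus $g(x+y)\in K_xB_y$.

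Taking $B=F$, we get $K\subseteq F$ and $g(x+y)\in K_xF_y$. By symmetry $g(x+y)\in F_xK_y$, and now $B=K$ gives (b).\hfill$_\square$

\medskip
\noindent\emph{Claim $(2)$. Each coordinate $f$ of $\phi$ is algebraic over $K$.}

\smallskip
\noindent\emph{Proof of Claim $(2)$.} Let $Z^d+\sum_{k<d}h_k(x,y)Z^k$ be the minimal polynomial of $f(x+y)$ over $F_xF_y$. The derivation $D_j:=\partial/\partial x_j-\partial/\partial y_j$ preserves $F_xF_y$ and kills $f(x+y)$. So $\sum_{k<d}(D_jh_k)f(x+y)^k=0$, and by minimality $D_jh_k=0$ for all $j,k$. This means that $h_k(x,y)=g_k(x+y)$ for some $g_k\in\M$. By definition $g_k\in K$, and $f^d+\sum g_kf^k=0$.\hfill$_\square$

\medskip
By the two claims, $K$ is finitely generated and has the same algebraic closure as $\C(\phi)$. A derivation as in (c) that kills $K$ also kills $\phi$, and so it is zero because $\phi$ is a chart.
\end{proof}

\begin{proposition}\label{field}
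Every group field $K$ equals $K_G$ for some algebraic group $G$ with Lie algebra $\R^n$.
\end{proposition}

\begin{proof}
The real elements of $K$ form a field $K_0$ with $K_0\otimes_\R\C=K$. So $K_0$ is the function field of a smooth geometrically irreducible real variety $V$. By (b), the substitution $g\mapsto g(x+y)$ defines a rational map $m:V\times V\dashrightarrow V$ over $\R$, which is associative and commutative. The substitution $h(x,y)\mapsto h(x,x+y)$ is an automorphism of $K_xK_y$, with inverse $h(x,y)\mapsto h(x,y-x)$. By Fact\,\ref{weil}, we may take $V$ to be an affine open subset of an algebraic group $G$ with law $m$.

The affine coordinates of $V$, read as germs, define a real meromorphic map $p$ from a ball around $0\in\C^n$ to $G(\C)$. Composition with $p$ identifies the function field of $G_\C$ with $K$, and $p(x+y)=p(x)+p(y)$ wherever the three terms are defined. Choose a small $y_0$ at which $p$ is holomorphic. Then $p(x)=p(x+y_0)-p(y_0)$ shows that $p$ extends holomorphically to $0$. Being a real local homomorphism, $p$ equals $\exp\circ\beta$ for a linear map $\beta$ from $\R^n$ to the Lie algebra of $G$. By (c) the map $\beta$ is injective, and it is bijective since $\dim G=n$.
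\end{proof}

Lemma\,\ref{rational} and Proposition\,\ref{field} give the following, which in \cite[Prop.\,4.1]{BCH} is deduced from \cite{HP}.

\begin{corollary}\label{algebraic}
Every simply connected abelian locally Nash group is isomorphic to $\wt G$ for some algebraic group $G$.
\end{corollary}

\section{Periods and isomorphisms}\label{periods}

We begin with the usual argument on the closure of a graph (compare \cite{BDOLCN} and \cite[Thm.\,4.3]{BCH}).

\begin{lemma}\label{graph}
Let $\alpha:\wt G\to\wt{G'}$ be a surjective homomorphism of locally Nash groups. Then $N\alpha$ is the differential of a homomorphism $G\to G'$, for some integer $N\geq1$. In particular:
\begin{enumerate}
\item[$(1)$] $\alpha$ maps $U_G,T_G,P_G$ into $U_{G'},T_{G'},P_{G'}$, respectively;
\item[$(2)$] $\wt G$ and $\wt{G'}$ are isomorphic if and only if $G$ and $G'$ are isogenous.
\end{enumerate}
\end{lemma}

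\begin{proof}
Let $H$ be the Zariski closure of $\{(\exp x,\exp\alpha x)\mid x\in\C^n\}$ in $G\times G'$. It is an irreducible subgroup stable under conjugation. Its function field is generated by $K_G$ and $K_{G'}\circ\alpha$, so it is algebraic over $K_G$, and $\dim H=n$. The Lie algebra of $H$ contains the graph of $\alpha$, and therefore equals it. Hence the projection $H\to G$ is an isogeny. If $N$ is its degree, multiplication by $N$ on $H$ factors through a homomorphism $G\to H$. The composite $G\to H\to G'$ has differential $N\alpha$.

Now (1) follows from Fact\,\ref{structure}(1). For (2), note that a homomorphism of algebraic groups is an isogeny exactly when its differential is bijective.
\end{proof}

The next statement is contained in the classification of \cite{BCH}. Here is a direct proof.

\begin{proposition}\label{rigid}
A map $\alpha\in\GL_n(\R)$ is an isomorphism $\wt G\to\wt{G'}$ if and only if it maps $U_G,T_G,P_G$ onto $U_{G'},T_{G'},P_{G'}$, respectively.
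\end{proposition}

\begin{proof}
Necessity is Lemma\,\ref{graph}, applied to $\alpha$ and $\alpha^{-1}$. For the converse we may assume $\alpha=\id$, and we write $U,T,W$ for the common subspaces. Both $\Lambda_G$ and $\Lambda_{G'}$ have finite index in $\Lambda:=\Lambda_G+\Lambda_{G'}$. Dividing $G$ and $G'$ by finite subgroups, we may assume $\Lambda_G=\Lambda_{G'}=\Lambda$. We show that then $K_G=K_{G'}$.

Choose linear coordinates $\ell_1,\dots,\ell_{r+s}$ on $W$ such that the first $r=\dim U$ vanish on $T$, while the last $s$ vanish on $U$ and map $\Lambda\cap W$ onto $(2\pi i\Z)^s$. Then $(\ell_1,\dots,\ell_r,e^{\ell_{r+1}},\dots,e^{\ell_{r+s}})$ identifies $L_\C$ with $\Ga^r\times\Gm^s$. By Fact\,\ref{structure}(2), applied to the generic fibre, the projection $\pi:G_\C\to A_\C$ has a rational section $\rho$. The map $z\mapsto(\pi z,\,z-\rho\pi z)$ is a birational map $G_\C\dashrightarrow A_\C\times L_\C$ commuting with translations by $L_\C$. By Fact\,\ref{structure}(4), the function field of $A_\C$ is the field $k$ of all meromorphic functions on $\C^n$ invariant under $\Lambda+W$. Hence $K_G=k(t_1,\dots,t_{r+s})$, where the $t_j$ are non-zero, $\Lambda$-periodic, and satisfy for $w\in W$
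\[
t_j(x+w)=t_j(x)+\ell_j(w)\quad(j\leq r),\qquad t_j(x+w)=e^{\ell_j(w)}t_j(x)\quad(j>r).
\]

The field $k$ and the forms $\ell_j$ were chosen using only $U$, $T$ and $\Lambda$. So we also have $K_{G'}=k(t'_1,\dots,t'_{r+s})$, where the $t_j'$ satisfy the same conditions. Then $t_j-t'_j$ for $j\leq r$, and $t_j/t'_j$ for $j>r$, are invariant under $\Lambda+W$. They lie in $k$, and so $K_G=K_{G'}$.
\end{proof}

For the basic groups of dimension one, the invariants are as follows.
\[
\begin{array}{c|cccc}
G&\Ga&\Gm&\SO_2&E_a\\ \hline
\text{chart}&\id&\exp&\sin&\wp_{ai}\\
(U_G,T_G)&(\R,0)&(0,\R)&(0,\R)&(0,0)\\
P_G&0&2\pi i\Q&2\pi\Q&\Q+ai\Q
\end{array}
\]
The next corollary includes the classification of \cite{MS} in the simply connected case.

\begin{corollary}\label{one}
\emph{(1)} If $G$ is affine, then $\wt G$ is a direct product of groups with charts $\id$, $\exp$ or $\sin$.

\noindent\emph{(2)} If $G$ is an elliptic curve, then $\wt G\cong(\R,+,\wp_{ai})$ for some $a>0$.

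\noindent\emph{(3)} The four columns of the table give non-isomorphic locally Nash groups, and $(\R,+,\wp_{ai})\cong(\R,+,\wp_{bi})$ if and only if $a/b\in\Q^*$.
\end{corollary}

\begin{proof}
We apply Proposition\,\ref{rigid}. The space $P_G$ has a $\Q$-basis in which each vector is real or purely imaginary. In (1), such a basis consists of vectors $2\pi e_j$ or $2\pi ie_j$, where the $e_j$ form a basis of $T_G$. Adding a basis of $U_G$, we obtain the invariants of a product. In (2), one basis vector is real and the other is imaginary, and we rescale the first to $1$. Part (3) is read from the table, since a real $p\neq0$ maps $\Q+ai\Q$ onto $\Q+bi\Q$ if and only if $p$ and $a/b$ are rational.
\end{proof}

\section{Three families of Weierstrass charts}\label{families}

We now study the groups with $\dim G=2$ and $\dim W_G=1$. Write $x=(u,v)$. For $\kappa\in\{0,1,i\}$, $a>0$ and $\xi\in\R$, put
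\[
t:=\begin{cases}v-\xi\zeta_{ai}(u)&\text{if }\kappa=0,\\ e^{\kappa v}\,\wt\sigma_{ai,\kappa\xi}(u)&\text{if }\kappa=1,i,\end{cases}
\qquad
f:=\begin{cases}(\wp_{ai}(u),\,t)&\text{if }\kappa=0,1,\\ \big(\wp_{ai}(u),\,\tfrac{1}{2i}(t-\hat t\,)\big)&\text{if }\kappa=i.\end{cases}
\]
Note that $\hat t=t$ for $\kappa=0,1$, while $\hat t(x)=e^{-iv}\wt\sigma_{ai,-\xi i}(u)=t(-x)$ for $\kappa=i$. We define
\[
X_\kappa(a,\xi):=(\R^2,+,f),\qquad
P_\kappa(a,\xi):=\big\langle(1,0),\ (ai,\xi i),\ (0,\kappa i)\big\rangle_\Q .
\]

\begin{lemma}\label{models}
$X_\kappa(a,\xi)$ is a locally Nash group $\wt G$, and in suitable real coordinates $W_G=0\times\C$ and $P_G=P_\kappa(a,\xi)$.
\end{lemma}

\begin{proof}
Let $K:=\C(\wp_{ai}(u),\wp'_{ai}(u),t)$. By Fact\,\ref{legendre}, for $\omega\in\Omega_a$ and $\lambda\in\C$,
\begin{equation}\label{quasi}
t(u+\omega,v+\lambda)=\begin{cases}t(u,v)+\lambda-\xi\eta(\omega)&\text{if }\kappa=0,\\ t(u,v)\,e^{\kappa(\lambda-\xi\eta(\omega))}&\text{if }\kappa=1,i.\end{cases}
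\end{equation}
So for $\kappa\neq0$ the functions $t(x)t(-x)$ and $t(x+y)/(t(x)t(y))$ come from meromorphic, hence rational, functions on $E_a$ and $E_a\times E_a$. For $\kappa=0$ the same is true of $t(x)+t(-x)$ and $t(x+y)-t(x)-t(y)$. Thus $K$ satisfies (a) and (b) of Definition\,\ref{groupfield}. The coordinates of $f$ are real elements of $K$ with non-zero Jacobian, so $K$ has transcendence degree $2$ and satisfies (c). By Proposition\,\ref{field} we have $K=K_G$ for some $G$, and $\wt G=X_\kappa(a,\xi)$.

By \eqref{quasi}, the group $\Lambda_G$ of common periods of $K$ is generated by
\[
(1,\xi\eta(1)),\qquad(ai,\xi\eta(ai)),\qquad(0,-2\pi\kappa i).
\]
Its rank is less than $4$, so $W_G\neq0$. Lemma\,\ref{graph}, applied to the homomorphism $u:\wt G\to\wt{E_a}$, then gives $W_G=0\times\C$. The real map
\[
(u,v)\mapsto\Big(u,\ \frac{\xi\eta(1)u-v}{2\pi}\Big)
\]
preserves this line. By Legendre's relation, it sends the three generators to $(1,0)$, $(ai,\xi i)$ and $(0,\kappa i)$.
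\end{proof}

\begin{proposition}\label{mixed}
\emph{(1)} If $\dim G=2$ and $\dim W_G=1$, then $\wt G$ is isomorphic to some $X_\kappa(a,\xi)$.

\noindent\emph{(2)} $X_\kappa(a,\xi_1)\cong X_{\kappa'}(b,\xi_2)$ if and only if $\kappa=\kappa'$, $a/b\in\Q^*$ and
\[
\xi_2\in\begin{cases}\xi_1\R^*&\text{if }\kappa=0,\\ \Q+\xi_1\Q^*&\text{if }\kappa=1,\\ a\Q+\xi_1\Q^*&\text{if }\kappa=i.\end{cases}
\]
\end{proposition}

\begin{proof}
When $W_G$ is a line, it is spanned by $U_G$ if $P_G\cap W_G=0$, and by $T_G$ otherwise. So, by Proposition\,\ref{rigid}, we only have to classify the pairs $(W_G,P_G)$ under $\GL_2(\R)$.

(1) Choose real coordinates with $W_G=0\times\C$. The $\Q$-space $P_G\cap W_G$ has dimension at most one and is stable under conjugation. After rescaling $v$, it is spanned by $(0,\kappa i)$ with $\kappa\in\{0,1,i\}$. After rescaling $u$, as in Corollary\,\ref{one}(2), the first projection of $P_G$ is $\Q+ai\Q$ with $a>0$. Lift $1$ and $ai$ to $\lambda_1,\lambda_2\in P_G$. Then $\operatorname{Re}\lambda_1=(1,c)$ and $i\operatorname{Im}\lambda_2=(ai,di)$ are also lifts. The map $(u,v)\mapsto(u,v-cu)$ takes $P_G$ to $P_\kappa(a,d-ca)$, and Lemma\,\ref{models} applies.

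(2) By Lemma\,\ref{models}, we must find the real maps
\[
\alpha(u,v)=(pu,\ cu+qv),\qquad pq\neq0,
\]
that send $P_\kappa(a,\xi_1)$ onto $P_{\kappa'}(b,\xi_2)$. The intersections with $0\times\C$ correspond if and only if $\kappa=\kappa'$ and, when $\kappa\neq0$, $q\in\Q^*$. The first projections correspond if and only if $p$ and $a/b$ are rational. Assume all this, and put $r:=pa/b\in\Q^*$. Since
\[
\alpha(1,0)=p(1,0)+(0,c),\qquad
\alpha(ai,\xi_1i)=r(bi,\xi_2i)+\big(0,(ca+q\xi_1-r\xi_2)i\big),
\]
the only remaining conditions are
\[
c\in\kappa i\Q\qquad\text{and}\qquad ca+q\xi_1-r\xi_2\in\kappa\Q .
\]
Both left-hand sides are real, so these conditions read
\begin{equation}\label{conditions}
\begin{array}{lll}
\kappa=0:&c=0,&r\xi_2=q\xi_1;\\
\kappa=1:&c=0,&r\xi_2\in\Q+q\xi_1;\\
\kappa=i:&c\in\Q,&r\xi_2=ca+q\xi_1.
\end{array}
\end{equation}
Here $r$ may be any element of $\Q^*$, and $q$ any element of $\R^*$ if $\kappa=0$, or of $\Q^*$ if $\kappa\neq0$. This is the stated criterion.
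\end{proof}

\section{The two-dimensional classification}\label{twodim}

We can now prove \cite[Thm.\,6.2]{BDO}. As in the proof given there, simplicity in (5r) and isogeny in (v) are meant over $\R$.

\begin{theorem}\label{main}
$(I)$ Up to isomorphism, the simply connected abelian locally Nash groups of dimension two are those listed below, where $a\in\R^*$. No group belongs to two of the five types.

\smallskip
\noindent\emph{(1r)} Products of two one-dimensional groups, each with a chart of the form $\id$, $\exp$, $\sin$ or $\wp_{ai}$.

\noindent\emph{(2r)} $\big(\R^2,+,(\wp_{ai}(u),\,v-\zeta_{ai}(u))\big)$.

\noindent\emph{(3r)} $\big(\R^2,+,(\wp_{ai}(u),\,e^v\wt\sigma_{ai,\xi}(u))\big)$, with $\xi\in\R\setminus\Q$.

\noindent\emph{(4r)} $\big(\R^2,+,\big(\wp_{ai}(u),\,\frac1{2i}(e^{iv}\wt\sigma_{ai,\xi i}(u)-e^{-iv}\wt\sigma_{ai,-\xi i}(u))\big)\big)$, with $\xi\in\R\setminus a\Q$.

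\noindent\emph{(5r)} The groups $\wt A$, with $A$ a simple abelian surface over $\R$.

\smallskip
$(II)$ Two groups of the same type are isomorphic exactly in the following cases.

\smallskip
\noindent\emph{(i)} Type \emph{(1r)}: their factors are isomorphic, up to order. Here $(\R,+,\wp_{ai})\cong(\R,+,\wp_{bi})$ if and only if $a/b\in\Q^*$.

\noindent\emph{(ii)} Type \emph{(2r)}, with parameters $a$ and $b$: $a/b\in\Q^*$.

\noindent\emph{(iii)} Type \emph{(3r)}, with parameters $(a,\xi_1)$ and $(b,\xi_2)$: $a/b\in\Q^*$ and $\xi_2\in\Q+\xi_1\Q^*$.

\noindent\emph{(iv)} Type \emph{(4r)}, with parameters $(a,\xi_1)$ and $(b,\xi_2)$: $a/b\in\Q^*$ and $\xi_2\in a\Q+\xi_1\Q^*$.

\noindent\emph{(v)} Type \emph{(5r)}: the two abelian surfaces are isogenous.
\end{theorem}

\begin{proof}
$(I)$ By Corollary\,\ref{algebraic}, every group under consideration is some $\wt G$. By Lemma\,\ref{graph}, the number $d:=\dim W_G$ is an isomorphism invariant. For a product, $d$ counts the factors with chart $\id$, $\exp$ or $\sin$. Types (2r), (3r) and (4r) are $X_0(a,1)$, $X_1(a,\xi)$ and $X_i(a,\xi)$, so they are locally Nash groups with $d=1$ by Lemma\,\ref{models}. Type (5r) has $d=0$.

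If $d=2$, then $G$ is affine, and $\wt G$ is of type (1r) by Corollary\,\ref{one}(1).

If $d=1$, then $\wt G\cong X_\kappa(a,\xi)$ for a unique $\kappa$, by Proposition\,\ref{mixed}. The products with $d=1$ are the groups $X_\kappa(b,0)$, whose charts are $(\wp_{bi}(u),v)$, $(\wp_{bi}(u),e^v)$ and $(\wp_{bi}(u),\sin v)$. By Proposition\,\ref{mixed}(2), $\wt G$ is therefore of type (1r) exactly when $\xi=0$, $\xi\in\Q$ or $\xi\in a\Q$, for $\kappa=0$, $1$ or $i$, respectively. Otherwise it is of type (2r), (3r) or (4r), respectively; for $\kappa=0$ we use that $X_0(a,\xi)\cong X_0(a,1)$ if $\xi\neq0$.

If $d=0$, then $G$ is an abelian surface. By Lemma\,\ref{graph}(2), its isogeny class is determined by $\wt G$. By Fact\,\ref{structure}(3) and Corollary\,\ref{one}(2), $\wt G$ is of type (1r) exactly when $G$ is not simple, and of type (5r) exactly when it is.

\smallskip
$(II)$ An isomorphism between two products is an invertible $2\times2$ matrix. Each entry is a homomorphism between factors, being the composite of an inclusion, the isomorphism and a projection. Either both diagonal entries or both off-diagonal entries are non-zero, and these two entries are then isomorphisms. Together with Corollary\,\ref{one}(3), this proves (i). Statements (ii)--(iv) are Proposition\,\ref{mixed}(2), and (v) is Lemma\,\ref{graph}(2).
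\end{proof}

\begin{remark}
The same computation gives the automorphisms of the groups of types (2r)--(4r). Take $a=b$ and $\xi_1=\xi_2=\xi$ in \eqref{conditions}, so that $r=p$. The restrictions on $\xi$ force $q=p$ and $c=0$. Thus the automorphisms are the multiplications by non-zero rational numbers.
\end{remark}

\section{A consequence for real algebraic groups}\label{consequences}

Let $G_\kappa(a,\xi)$ be the algebraic group constructed in Lemma\,\ref{models}. Its affine part has period group $2\pi\kappa i\Z$. So it is an extension of an elliptic curve by $\Ga$, $\Gm$ or $\SO_2$, for $\kappa=0$, $1$ or $i$, respectively. By Lemma\,\ref{graph}(2), Theorem\,\ref{main} gives the isogeny classification of \cite[\S\,7]{BDO}.

\begin{corollary}
Up to isogeny over $\R$, a connected commutative real algebraic group of dimension two belongs to exactly one of the following classes: products of two one-dimensional groups; the groups $G_0(a,1)$; the groups $G_1(a,\xi)$ with $\xi\notin\Q$; the groups $G_i(a,\xi)$ with $\xi\notin a\Q$; simple abelian surfaces. Within each class, isogeny is decided by Theorem\,\emph{\ref{main}}$(II)$.
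\end{corollary}

\end{document}
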